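\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\sL}{\mathscr L}
\newcommand{\sA}{\mathscr A}
\newcommand{\sH}{\mathscr H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}

\begin{document}
\title[Odd counting coefficients]{The odd counting coefficients of operators of Dirac type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a self-adjoint Dirac type operator over a closed Riemannian manifold. The coefficients of odd index in the expansion of its mollified local counting function measure the asymmetry between positive and negative spectrum. Li and Strohmaier computed the first of them and proved that it vanishes exactly for generalized Dirac operators. We compute the next one, which leads to the Yang--Mills equation. We then include derivatives of the eigensections in the counting function and solve the vanishing problem to all orders in every dimension. All odd coefficients vanish if and only if those of index $1$, $3$ and $5$ do, and this happens if and only if $D$ is a generalized Dirac operator with parallel twisting curvature over a locally symmetric space. In dimension at least four the index $5$ cannot be omitted.
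\end{abstract}
\maketitle

\section{Introduction}

Consider a connected closed Riemannian manifold $(M,g)$ of dimension $d\geq2$, a hermitian vector bundle $E\to M$, and a self-adjoint first order differential operator $D$ on $C^\infty(M;E)$. We assume that $D$ is of Dirac type. In other words, the skew-hermitian endomorphisms defined by $[D,f]=\gamma(\grad f)$ satisfy $\gamma(X)^2=-|X|^2$. We write $\gamma_a=\gamma(e_a)$ for an orthonormal frame $\{e_a\}$ and sum over repeated frame indices.

A connection $\widetilde\nabla$ on $E$ is compatible if it makes $\gamma$ parallel. For such a connection $D=\gamma_a\widetilde\nabla_a+\psi$ with an endomorphism $\psi$, the potential. If $\widetilde\nabla$ can be chosen with $\psi=0$, then $D$ is called a generalized Dirac operator.

Let $\{\phi_j,\mu_j\}$ be a spectral resolution of $D$, and let $A$ be a differential operator of order $m$ on $E$. The microlocalized counting function has derivative $N_A'=\sum_j\langle A\phi_j,\phi_j\rangle\delta_{\mu_j}$. Take a Schwartz function $\chi$ whose Fourier transform has sufficiently small support and equals $1$ near the origin. Then (see \cite[Section 2]{LS})
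\begin{equation}\label{moll}
(\chi*N_A')(\pm\mu)\sim\sum_{k=0}^\infty\sA_k(A,\pm D)\,\mu^{d+m-k-1}\qquad(\mu\to\infty).
\end{equation}
For an endomorphism $F$ one has $\sA_k(F,D)=\int_M\Tr(F\sL_k(D))$, where the endomorphisms $\sL_k(D)$ are the coefficients of the matrix-valued local counting function. Li and Strohmaier \cite[Theorems 1.2 and 1.3]{LS} proved that
\begin{equation}\label{LS}
\sL_1(D)=\frac{\Psi}{(4\pi)^{d/2}\,\Gamma(\frac d2)},\qquad
\Psi=\frac{\gamma_a\psi\gamma_a-(d-2)\psi}{2},
\end{equation}
and that $\sL_1(D)=0$ if and only if $D$ is a generalized Dirac operator. This extended a three-dimensional theorem of Chervova, Downes and Vassiliev \cite{CDV}.

Our aim is to continue this characterization through all odd $k$. Most earlier work concerns fibre traces. Bismut and Freed \cite{BF} showed that for twisted Dirac operators $\Tr\sL_k(D)=0$ when $k\leq d$ is odd, and Branson and Gilkey \cite{BG} computed traced odd heat coefficients of low order. The scalar coefficient of index $1$ is known for first order systems whose principal symbol has simple eigenvalues \cite{CDV2,ASV}. In dimension three, Capoferri and Vassiliev \cite{CV} found the coefficient of index $2$ of the massless Dirac operator, and Bracchi, Capoferri and Vassiliev \cite{BCV} recently reached index $5$ for the operator curl. We know of no earlier classification of the operators whose odd coefficients vanish to all orders.

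To use \eqref{moll} with $m>0$ one has to fix the lower order terms of $A$, and $D$ does this canonically. There are a unique connection $\nabla$ and a unique endomorphism $V$ such that $D^2=-\nabla^2_{a,a}+V$. By uniqueness, $\nabla$ is unitary and $V$ is hermitian. We call $A$ \emph{homogeneous} of order $m$ if
\[
A=F^{a_1\dots a_m}\nabla^m_{a_1,\dots,a_m}
\]
for a symmetric tensor $F$ with values in $\mathrm{End}(E)$. Every differential operator is in exactly one way a sum of homogeneous operators of different orders. As we shall see in Section \ref{s2}, there are unique symmetric $\mathrm{End}(E)$-valued tensors $\sL_k^m(D)$ with
\begin{equation}\label{defL}
\sA_k(A,D)=\int_M\Tr\big(F^{a_1\dots a_m}\sL^m_k(D)_{a_1\dots a_m}\big)
\end{equation}
for all such $A$. In particular $\sL_k^0(D)=\sL_k(D)$. Moreover,
\begin{equation}\label{asym}
(\chi*N_A')(\mu)-(-1)^m(\chi*N_A')(-\mu)\sim2\sum_{k\ \mathrm{odd}}\sA_k(A,D)\,\mu^{d+m-k-1}.
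\end{equation}
So the odd coefficients are precisely the obstructions to asymptotic symmetry. We write $\sL_k^\bullet(D)=0$ if $\sL^m_k(D)=0$ for all $m\geq0$.

The results are expressed in the following terms. Let $R$, $\Ric$ and $\tau$ be the Riemann, Ricci and scalar curvatures, and let $\Omega$ be the curvature of $\nabla$. Put $\delta\Omega(X)=(\nabla_a\Omega)(X,e_a)$, and likewise for other two-forms. For a generalized Dirac operator the twisting curvature is
\[
\Theta=\Omega-R^S,\qquad R^S(X,Y)=\tfrac14\langle R(X,Y)e_a,e_b\rangle\gamma_a\gamma_b .
\]

\begin{theorem}\label{t1}
Every self-adjoint Dirac type operator $D$ satisfies
\begin{equation}\label{L3}
\sL_3(D)=\frac{\frac12\gamma_a\nabla_a\big(\frac\tau6-V\big)+\frac16\gamma_a\,\delta\Omega(e_a)+\Psi\big(\frac\tau6-V\big)}{(4\pi)^{d/2}\,\Gamma(\frac d2-1)} .
\end{equation}
For a generalized Dirac operator the numerator equals $-\frac13\gamma_a\,\delta\Theta(e_a)$.
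\end{theorem}

\begin{theorem}\label{t2}
Let $d\geq3$. Then $\sL_1(D)=\sL_3(D)=0$ if and only if $D$ is a generalized Dirac operator whose twisting curvature solves the Yang--Mills equation $\delta\Theta=0$. If $d=4$, this is also equivalent to $\sL_k(D)=0$ for all odd $k$.
\end{theorem}

The appearance of the Yang--Mills current is to be expected, since the Yang--Mills action is well known to occur in the heat trace of $D^2$ (see e.g.\ \cite{CC}). The operators $A$ of positive order detect much more.

\begin{theorem}\label{t3}
One has $\sL_1^\bullet(D)=0$ if and only if $D$ is a generalized Dirac operator. For such an operator, $\sL_3^\bullet(D)=0$ if and only if $\nabla\Ric=0$ and $\nabla\Theta=0$.
\end{theorem}

Our main theorem says that one further step ends the process.

\begin{theorem}\label{t4}
For a self-adjoint Dirac type operator $D$ the following are equivalent.
\begin{enumerate}
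\item[(a)] $\sL^\bullet_k(D)=0$ for every odd $k$.
\item[(b)] $\sL^m_k(D)=0$ for $k=1,3,5$ and $m\leq2k$.
\item[(c)] $D$ is a generalized Dirac operator, $M$ is locally symmetric, and $\nabla\Theta=0$.
\end{enumerate}
\end{theorem}

Thus if the left side of \eqref{asym} is $o(\mu^{d+m-6})$ for all homogeneous $A$, then it is $O(\mu^{-\infty})$ for all of them. Applied to the spin Dirac operator, for which $\Theta=0$, the theorem characterizes the locally symmetric spaces among closed spin manifolds.

The index $5$ is needed in every dimension $d\geq4$ (Example \ref{ex1}). Operators of positive order are needed in every dimension (Example \ref{ex2}). For the coefficients with $m=0$ alone, the all-order vanishing problem is settled for $d=4$ by Theorem \ref{t2}, and for $d=2$ by \cite{LS}, since only $k=1$ contributes there. We do not solve that problem in other dimensions.

The proof of Theorem \ref{t4} goes as follows. The tensors $\sL_k^m(D)$ are read off from the Taylor expansion of the heat kernel at the diagonal. The odd ones vanish when this expansion respects the geodesic symmetry $v\mapsto-v$. For the scalar Laplacian such a condition leads to the spaces of D'Atri and Nickerson \cite{DN} and does not force local symmetry (Example \ref{ex3}). For $D$ the spin connection contributes a three-form at index $5$. Its vanishing makes the Jacobi operators along each geodesic commute, so that $M$ is a $\mathfrak P$-space in the sense of Berndt and Vanhecke \cite{BV}. This is still not enough, because every surface is a $\mathfrak P$-space. The main work is to combine it with the other identities of index $5$, using holonomy, recurrence of the frame flow, and an overdetermined system of ordinary differential equations along geodesics.

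The remaining sections are arranged in this order.

Section \ref{s2} expresses $\sL^m_k(D)$ through the heat kernel and shows that (c) implies (a).

Section \ref{s3} uses the Bochner--Weitzenb\"ock formula to prove Theorems \ref{t1}, \ref{t2} and \ref{t3}.

Section \ref{s4} extracts curvature identities from the coefficient of index $5$.

Section \ref{s5} shows that these identities force local symmetry, and ends with examples.

The following conventions are in force everywhere.
\begin{itemize}
\item $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,Z')=\langle R(X,Y)Z,Z'\rangle$.
\item $J=J_v=R(\cdot,v)v$ is the Jacobi operator and $J'=J_v'=(\nabla_vR)(\cdot,v)v$. Symmetric operators are also regarded as bilinear forms.
\item $[f]_l$ is the homogeneous part of degree $l$ in the Taylor series of $f(v)$ at $v=0$.
\item $1/\Gamma$ is zero at the poles of $\Gamma$.
\end{itemize}

\section{Odd counting coefficients I: qualitative theory}\label{s2}

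\subsection{Normal coordinates}
Fix $x\in M$ and use $v\in T_xM$ as the normal coordinate of $\exp_xv$. Trivialize $TM$ and $E$ by parallel transport along the rays $s\mapsto\exp_x(sv)$. Along such a ray the Jacobi operator is $J(s)=J+sJ'+O(|v|^4)$, and the curvature of $E$ is $\Omega_s=\Omega+s\nabla_v\Omega+O(|v|^2)$. Let $B(s)$ solve
\[
B''+J(s)B=0,\qquad B(0)=0,\qquad B'(0)=\mathrm{Id}.
\]
Then
\begin{equation}\label{B}
B(s)=s-\frac{s^3}6J-\frac{s^4}{12}J'+O(|v|^4).
\end{equation}
The differential of $\exp_x$ at $v$ is $B(1)$. Hence the volume density is $\rho=\det B(1)$, and the radially parallel orthonormal frame consists of the vector fields $\tilde e_a=B(1)^{-1}e_a$. Differentiating parallel transport through the rays gives the connection form of $\nabla$:
\begin{equation}\label{omega}
\omega(X)=\int_0^1\Omega_s(v,B(s)X)\,ds .
\end{equation}

\subsection{Heat expansions}
Let $K(t,v)$ be the kernel of $e^{-tD^2}$ at $(\exp_xv,x)$. By \cite[Section 2.5]{BGV} it has an expansion
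\[
K(t,v)\sim(4\pi t)^{-d/2}e^{-|v|^2/4t}\sum_{j\geq0}t^ju_j(v),
\]
which may be differentiated term by term, where
\begin{equation}\label{transport}
u_0=\rho^{-1/2},\qquad u_j(v)=-u_0(v)\int_0^1s^{j-1}\big(u_0^{-1}D^2u_{j-1}\big)(sv)\,ds .
\end{equation}
The kernel $DK$ of $De^{-tD^2}$ has the same expansion with $u_j$ replaced by
\begin{equation}\label{w}
w_j=Du_j-\tfrac12\gamma(v)u_{j+1}\qquad(j\geq-1,\ u_{-1}=0),
\end{equation}
where $\gamma$ is taken at $\exp_xv$. Define polynomials in $v$ by
\begin{equation}\label{UW}
U_k=\sum_{2j+l=k}[u_j]_l,\qquad W_k=\sum_{2j+l=k-1}[w_j]_l .
\end{equation}
The polynomial $U_k$ has parity $(-1)^k$ and degree at most $k$. The polynomial $W_k$ has the opposite parity and degree at most $k+1$. After rescaling, the two expansions read
\begin{equation}\label{scaled}
\begin{aligned}
K(t,t^{1/2}v)&\sim(4\pi t)^{-d/2}e^{-|v|^2/4}\sum_{k\geq0}t^{k/2}U_k(v),\\
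(DK)(t,t^{1/2}v)&\sim(4\pi t)^{-d/2}e^{-|v|^2/4}\sum_{k\geq0}t^{(k-1)/2}W_k(v).
\end{aligned}
\end{equation}

\subsection{Local counting functions}
For a differential operator $Q$ of order $m$, let $\sH_k(Q)$ be the coefficient of $t^{(k-d-m)/2}$ in the diagonal of the kernel of $Qe^{-tD^2}$. It is shown in \cite[Sections 2.8 and 2.9]{LS} that
\begin{equation}\label{AH}
\sA_k(Q,D)=\int_M\Tr\Big(\frac{\sH_k(Q)}{\Gamma(\frac{d+m-k}2)}+\frac{\sH_k(QD)}{\Gamma(\frac{d+m+1-k}2)}\Big).
\end{equation}

\begin{proposition}\label{p21}
Formula \eqref{defL} holds with
\begin{equation}\label{Lkm}
\sL^m_k(D)(v,\dots,v)=\frac{m!}{(4\pi)^{d/2}}\bigg(\frac{[e^{-|v|^2/4}U_k]_m}{\Gamma(\frac{d+m-k}2)}+\frac{[e^{-|v|^2/4}W_k]_m}{\Gamma(\frac{d+m+1-k}2)}\bigg).
\end{equation}
For odd $k$ the following are equivalent: $\sL_k^\bullet(D)=0$; $\sL_k^m(D)=0$ for $m\leq2k$; $U_k=W_k=0$ at every $x\in M$.
\end{proposition}

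\begin{proof}
In our trivialization $(\nabla^m\phi)_x(v,\dots,v)=m!\,[\phi]_m(v)$ for every section $\phi$. So \eqref{Lkm} follows from \eqref{scaled} and \eqref{AH}.

Let $k$ be odd, and suppose that $\sL_k^m(D)=0$ for $k-1\leq m\leq2k$. For these $m$ both Gamma factors are finite, because $d\geq2$. Fix a unit vector $v$ and $\epsilon\in\{0,1\}$. The coefficient of $s^{2n+\epsilon}$ in $e^{-s^2/4}\sum_{l=0}^Lc_ls^{2l+\epsilon}$ is
\[
\frac{(-1/4)^n}{n!}\sum_{l=0}^Lc_l(-4)^l\,n(n-1)\cdots(n-l+1).
\]
The sum is a polynomial in $n$ of degree at most $L$. If it vanishes for $L+1$ values of $n$, then all $c_l$ vanish. Our range of $m$ contains $\frac{k+1}2$ odd and $\frac{k+3}2$ even values, which is what is needed for $U_k(sv)$ and $W_k(sv)$ respectively. Hence $U_k=W_k=0$. The other implications are immediate.
\end{proof}

Replacing $D$ by $-D$ fixes $\nabla$ and $U_k$ and changes the sign of $W_k$. Therefore $\sL_k^m(-D)=(-1)^{k+m}\sL_k^m(D)$, which proves \eqref{asym}.

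\begin{remark}
The use of $\nabla$ in the definition of homogeneous operators is forced. Since $U_1=[u_0]_1=0$, we always have $\sL_1^1(D)=0$. With another connection $\nabla+\alpha$ this tensor would be $\alpha\,\sL_0(D)$, and $\sL_0(D)$ is a positive multiple of the identity.
\end{remark}

\subsection{Locally symmetric spaces}
By \cite[Proposition 3.1]{LS},
\[
\nabla_X=\widetilde\nabla_X-\tfrac12\big(\gamma(X)\psi+\psi\gamma(X)\big),
\]
and consequently
\begin{equation}\label{DPsi}
D=\gamma_a\nabla_a+\Psi .
\end{equation}
In particular, for a generalized Dirac operator $\nabla$ is compatible and $\Psi=0$. In that case the matrices $\gamma_a$ are constant in our trivialization, and
\begin{equation}\label{Dloc}
D=\gamma_a\big(\tilde e_a+\omega(\tilde e_a)\big).
\end{equation}

\begin{proposition}\label{p22}
In Theorem \ref{t4}, {\rm(c)} implies {\rm(a)}.
\end{proposition}

\begin{proof}
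Under (c) both $R$ and $\Omega$ are parallel, so $J(s)=J_v$ and $\Omega_s=\Omega$. Then $B(s)$ is even in $v$, and $\omega(\tilde e_a)$ is odd by \eqref{omega}. By \eqref{Dloc}, $D$ interchanges even and odd functions of $v$. Now \eqref{transport} shows that all $u_j$ are even, and \eqref{w} shows that all $w_j$ are odd. Hence $U_k=W_k=0$ for odd $k$.
\end{proof}

\section{The Bochner--Weitzenb\"ock formula and proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}}\label{s3}

\subsection{Bochner--Weitzenb\"ock formula}
If $D$ is a generalized Dirac operator, then the values of $\Theta$ are skew-hermitian and commute with $\gamma$. The same holds for the covariant derivatives of $\Theta$. We use the Lichnerowicz formula \cite[Theorem 3.52]{BGV} and a standard consequence of the first Bianchi identity:
\begin{equation}\label{Lich}
V=\frac\tau4+\frac12\gamma_a\gamma_b\Theta(e_a,e_b),\qquad
\gamma_aR^S(e_a,X)=\frac12\gamma(\Ric X).
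\end{equation}

For a $p$-form $T$ whose values are endomorphisms commuting with $\gamma$, put
\[
\gamma(T)=\sum_{a_1<\dots<a_p}\gamma_{a_1}\cdots\gamma_{a_p}T(e_{a_1},\dots,e_{a_p}).
\]

\begin{lemma}\label{cliff}
If $T$ is a sum of such forms with degrees of equal parity and $\gamma(T)=0$, then $T=0$.
\end{lemma}

\begin{proof}
The Clifford relations give $\gamma_a\gamma(T)-(-1)^p\gamma(T)\gamma_a=-2\gamma(\iota_{e_a}T)$. If $p$ is the top degree, applying this $p$ times shows that the part of degree $p$ vanishes. The claim follows by descending induction.
\end{proof}

We shall also use that a three-tensor $T$ which is skew in its last two arguments satisfies
\begin{equation}\label{three}
T(e_a,e_b,e_c)\gamma_a\gamma_b\gamma_c=2\gamma(\mathfrak ST)-2T(e_a,e_a,e_c)\gamma_c ,
\end{equation}
where $\mathfrak ST$ is the three-form obtained by summing $T$ cyclically.

\subsection{Proofs of Theorems \ref{t1} and \ref{t2}}
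Let $D$ be any self-adjoint Dirac type operator. By \eqref{B} and \eqref{omega},
\begin{equation}\label{u0}
\begin{aligned}
u_0&=1+\tfrac1{12}\Ric(v,v)+\tfrac1{24}(\nabla_v\Ric)(v,v)+O(|v|^4),\\
\omega(e_a)&=\tfrac12\Omega(v,e_a)+\tfrac13(\nabla_v\Omega)(v,e_a)+O(|v|^3).
\end{aligned}
\end{equation}
The metric is Euclidean up to $O(|v|^2)$, while $\omega$, $du_0$ and the Christoffel symbols are $O(|v|)$. Using $\operatorname{div}\Ric=\frac12d\tau$ we obtain, up to $O(|v|^2)$,
\[
-D^2u_0=\partial_a\partial_au_0+\partial_a\omega(e_a)-V(v)
=\Big(\frac\tau6-V\Big)+\nabla_v\Big(\frac\tau6-V\Big)+\frac13\delta\Omega(v).
\]
Hence \eqref{transport} gives the familiar expressions
\begin{equation}\label{u1}
[u_1]_0=\frac\tau6-V,\qquad[u_1]_1=\frac12\nabla_v\Big(\frac\tau6-V\Big)+\frac16\delta\Omega(v).
\end{equation}
By \eqref{DPsi} we have $W_3(0)=w_1(0)=\gamma_a\partial_a[u_1]_1+\Psi[u_1]_0$. Inserting this into \eqref{Lkm} with $m=0$ proves \eqref{L3}.

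Now let $D$ be a generalized Dirac operator. The Bianchi identity says that $\mathfrak S(\nabla\Theta)=0$. So \eqref{Lich} and \eqref{three} give
\begin{align*}
\tfrac12\gamma_a\nabla_a\big(\tfrac\tau6-V\big)&=-\tfrac1{24}\gamma(\grad\tau)-\tfrac12\gamma_a\,\delta\Theta(e_a),\\
\tfrac16\gamma_a\,\delta\Omega(e_a)&=\tfrac1{24}\gamma(\grad\tau)+\tfrac16\gamma_a\,\delta\Theta(e_a).
\end{align*}
Adding these completes the proof of Theorem \ref{t1}.

The first assertion of Theorem \ref{t2} follows from Theorem \ref{t1}, Lemma \ref{cliff} and \cite[Theorem 1.3]{LS}. For the second, let $d=4$ and let $k\geq5$ be odd. Then $U_k(0)=0$ and $1/\Gamma(\frac{5-k}2)=0$, so $\sL_k(D)=0$ by \eqref{Lkm}. \qed

\subsection{Proof of Theorem \ref{t3}}
The next lemma is used here and in Section \ref{s4}.

\begin{lemma}\label{Du0}
Let $D$ be a generalized Dirac operator with $\nabla\Ric=0$ and $\nabla\Theta=0$. Then $J'\Ric v=0$, $[Du_0]_2=0$, and
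\[
[Du_0]_4=\gamma_a\partial_a[u_0]_5+\frac1{360}\gamma_a\Big(8(\nabla_v\Omega)(v,Je_a)+9\,\Omega(v,J'e_a)\Big).
\]
\end{lemma}

\begin{proof}
Being parallel, $\Ric$ commutes with $R(X,Y)$ and with $(\nabla_vR)(X,Y)$. The product of commuting symmetric and skew operators is skew. So $(\nabla_vR)(X,Y,\Ric v,v)=0$, and $J'\Ric v=0$.

By \eqref{Dloc}, $Du_0=\gamma_a\tilde e_a(u_0)+u_0\beta$ with $\beta=\gamma_a\omega(\tilde e_a)$. We have $[u_0]_1=[u_0]_3=0$ and $B(1)^{-1}=1+\frac16J+\frac1{12}J'+O(|v|^4)$. Hence $\gamma_a\tilde e_a(u_0)$ has no part of degree two, and its part of degree four is
\[
\gamma_a\partial_a[u_0]_5+\tfrac1{72}\gamma(J'\Ric v)=\gamma_a\partial_a[u_0]_5 .
\]
Next, \eqref{B} and \eqref{omega} give
\[
\beta=\int_0^1\gamma_a\Omega_s\Big(v,\ se_a+\frac{s-s^3}6Je_a+\frac{s-s^4}{12}J'e_a\Big)ds+O(|v|^5).
\]
By \eqref{Lich} and the hypotheses, $\gamma_a\Omega_s(v,e_a)$ does not depend on $s$. So the first of the three terms is linear in $v$, and $[\beta]_2=0$. Since
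\[
\int_0^1\frac{s(s-s^3)}6\,ds=\frac8{360},\qquad\int_0^1\frac{s-s^4}{12}\,ds=\frac9{360},
\]
$[\beta]_4$ is the second term in the asserted formula. Finally $[u_0\beta]_2=0$ and $[u_0\beta]_4=[\beta]_4$.
\end{proof}

If $\sL_1^\bullet(D)=0$, then $D$ is a generalized Dirac operator by \cite[Theorem 1.3]{LS}. Conversely, for such an operator $U_1=0$ and $W_1=-\frac12\gamma(v)[u_0]_1+(Du_0)(0)=0$.

Let $D$ be a generalized Dirac operator with $\sL_3^\bullet(D)=0$. Then $U_3=[u_0]_3+[u_1]_1=0$. The cubic part gives $(\nabla_v\Ric)(v,v)=0$. The hermitian and skew-hermitian parts of $[u_1]_1$ give
\[
\nabla\big(\tfrac\tau6-V\big)=0,\qquad\delta R^S+\delta\Theta=0 .
\]
By \eqref{Lich} and Lemma \ref{cliff}, the first equation implies $\nabla\Theta=0$ and the second implies $\delta R=0$. By the second Bianchi identity, $\delta R=0$ means that $\nabla\Ric$ is totally symmetric. As its cubic form vanishes, $\nabla\Ric=0$.

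Conversely, let $\nabla\Ric=0$ and $\nabla\Theta=0$. Then $\tau$ is constant and $\delta R=0$, so $[u_0]_3=[u_1]_1=0$. Thus $U_3=0$, and
\[
W_3=-\tfrac12\gamma(v)[u_0]_3+[Du_0]_2-\tfrac12\gamma(v)[u_1]_1+\gamma_a\partial_a[u_1]_1=0
\]
by Lemma \ref{Du0}. \qed

\section{Odd counting coefficients II}\label{s4}

We turn to the index $5$. Write $\partial_Z$ for differentiation with respect to $v$ in the direction $Z$ within one tangent space, and put $(\nabla_ZJ)(X,Y)=(\nabla_ZR)(X,v,v,Y)$. The definitions and the second Bianchi identity give
\begin{align}
(\partial_ZJ)(X,Y)&=R(v,X,Y,Z)+R(v,Y,X,Z),\label{dJ}\\
(\partial_ZJ')(X,Y)&=(\nabla_ZJ)(X,Y)+(\nabla_vR)(v,X,Y,Z)+(\nabla_vR)(v,Y,X,Z),\label{dJ1}\\
(\nabla_vR)(v,Z,X,Y)&=(\nabla_YJ)(X,Z)-(\nabla_XJ)(Y,Z).\label{bianchi}
\end{align}
For each tangent vector $v$ define
\begin{equation}\label{T}
T_v(X,Y,Z)=8(\nabla_vR)(v,JX,Y,Z)+9R(v,J'X,Y,Z).
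\end{equation}

\begin{lemma}\label{comm}
If $\mathfrak ST_v=0$, then $JJ'=J'J$.
\end{lemma}

\begin{proof}
We have $T_v(v,\cdot,\cdot)=0$ and $T_v(X,Y,v)=\langle(8J'J+9JJ')X,Y\rangle$. So $\mathfrak ST_v(X,Y,v)=0$ says that $8J'J+9JJ'$ is symmetric. Its transpose is $8JJ'+9J'J$.
\end{proof}

\begin{proposition}\label{p4}
Suppose that $\sL_k^\bullet(D)=0$ for $k=1,3,5$. Then $\mathfrak ST_v=0$ for all $v\in TM$, and the quartic form $v\mapsto\tr J_v^2$ is parallel.
\end{proposition}

\begin{proof}
By Theorem \ref{t3}, Lemma \ref{Du0} applies.

\textsc{Step 1}: From $U_5=0$ we get $[u_0]_5=[u_1]_3=0$. The part of degree four of $W_5$ is $[Du_0]_4-\frac12\gamma(v)[u_1]_3$, so $[Du_0]_4=0$. Insert $\Omega=R^S+\Theta$ into Lemma \ref{Du0} and use \eqref{three}. This gives
\[
\gamma(\mathfrak ST_v)+\gamma_c\big(18\,\Theta(v,J'e_c)-T_v(e_a,e_a,e_c)\big)=0 .
\]
By Lemma \ref{cliff}, $\mathfrak ST_v=0$ and $T_v(e_a,e_a,Z)=18\,\Theta(v,J'Z)$. Here the left side is a real scalar and the right side is skew-hermitian, so both vanish.

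\textsc{Step 2}: Fix $Z$ and put
\[
\alpha_1=R(v,J'e_a,e_a,Z),\quad\alpha_2=(\nabla_vR)(v,Je_a,e_a,Z),\quad\alpha_3=\tr(J\,\nabla_ZJ).
\]
Step 1 shows that
\begin{equation}\label{e1}
9\alpha_1+8\alpha_2=0 .
\end{equation}
For $Z=v$ this reads $17\tr(JJ')=0$. Differentiating $\tr(JJ')=0$ in the direction $Z$ by means of \eqref{dJ} and \eqref{dJ1}, we find
\begin{equation}\label{e2}
2\alpha_1+2\alpha_2+\alpha_3=0 .
\end{equation}

\textsc{Step 3}: By Lemma \ref{comm}, $\langle J'Z,Je_a\rangle=\langle JZ,J'e_a\rangle$ for all $v$. Apply $\partial_a$ and sum over $a$:
\[
(\partial_aJ')(Z,Je_a)+(\partial_aJ)(e_a,J'Z)=(\partial_aJ)(Z,J'e_a)+(\partial_aJ')(e_a,JZ).
\]
The second term on the left is $-\Ric(v,J'Z)$, which is zero by Lemma \ref{Du0}. The second term on the right vanishes because $\nabla\Ric=0$ and $\delta R=0$. The first term on the right is $-\alpha_1$ by \eqref{dJ}. By \eqref{dJ1} and \eqref{bianchi}, the first term on the left is $(\nabla_aJ)(Z,Je_a)-\alpha_2=\alpha_3-2\alpha_2$. Thus
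\begin{equation}\label{e3}
\alpha_1-2\alpha_2+\alpha_3=0 .
\end{equation}
The system \eqref{e1}--\eqref{e3} has only the zero solution. In particular $\alpha_3=0$ for all $v$ and $Z$, which says that $\tr J_v^2$ is parallel.
\end{proof}

\section{Dirac type operators of vanishing odd coefficients}\label{s5}

In Theorem \ref{t4}, (a) trivially implies (b), and (c) implies (a) by Proposition \ref{p22}. By Proposition \ref{p21}, Theorem \ref{t3} and Proposition \ref{p4}, the implication from (b) to (c) is a consequence of the following statement.

\begin{theorem}\label{t5}
Let $M$ be a closed Riemannian manifold on which $\Ric$ and the quartic form $\tr J_v^2$ are parallel. If $\mathfrak ST_v=0$ for all $v\in TM$, then $M$ is locally symmetric.
\end{theorem}

The proof takes up the first three subsections. No summation convention is used in them.

\subsection{Jacobi operators}
By de Rham's theorem the universal cover of $M$ is a product of a Euclidean space and complete simply connected irreducible factors. Each factor inherits the curvature hypotheses. Suppose, for a contradiction, that a factor $M_0$ is not locally symmetric. Let $SM_0$ be its unit tangent bundle. We need three facts.

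First, $M_0$ is irreducible with parallel Ricci tensor, so it is Einstein and of dimension at least four. Einstein metrics are real analytic in harmonic coordinates \cite{DK}. Hence the components of $R$ in a parallel frame along a geodesic are analytic functions on $\mathbb R$.

Second, the holonomy group of a simply connected irreducible manifold which is not locally symmetric is transitive on the unit sphere. This is the Berger--Simons theorem \cite{Si}. Therefore
\begin{equation}\label{stein}
\tr J_v\ \text{ and }\ \tr J_v^2\ \text{ are constant on }SM_0 ,
\end{equation}
that is, $M_0$ is $2$-stein in the terminology of \cite{CGW}.

Third, call $v$ \emph{recurrent} if there are times $s_n\to\infty$ at which the components of $R$ in a parallel frame along the geodesic of $v$ converge to their initial values. The frame flow of $M$ preserves a finite smooth measure on the orthonormal frame bundle. By Poincar\'e's recurrence theorem, recurrent vectors are dense in $TM$. Recurrence passes to lifts and to their components in the de Rham factors. So recurrent vectors are dense in $SM_0$.

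If $J'$ vanished identically, $B(1)$ would be even in $v$ and the geodesic symmetries would be local isometries. So $J'\neq0$ on a non-empty open subset of $SM_0$. Inside it choose a connected open set $\cU\neq\emptyset$ on which the number of distinct eigenvalues of $J_v$ on $v^\perp$ is constant. On $\cU$ these eigenvalues $\kappa_i$ are smooth. Their eigenspaces $\cE_i$ are smooth bundles, with ranks $m_i$ and projections $\pi_i$.

A prime denotes differentiation along geodesics. For $i\neq j$ we have $\pi_jJ'\pi_i=(\kappa_i-\kappa_j)\pi_j\pi_i'\pi_i$, and the left side vanishes by Lemma \ref{comm}. Hence the $\cE_i$ are parallel along geodesics and $J'=\sum_i\kappa_i'\pi_i$. After shrinking $\cU$, each $\kappa_i'$ vanishes either everywhere or nowhere on $\cU$. The set
\[
I=\{i:\kappa_i'\neq0\text{ on }\cU\}
\]
is not empty.

Given $v\in\cU$, we extend $v$ and the eigenvectors of $J_v$ by parallel transport along the geodesic of $v$. By analyticity the latter remain eigenvectors for all $s\in\mathbb R$, with analytic eigenvalues $\kappa_i(s)$. If $v$ is recurrent, then $\kappa_i(s_n)\to\kappa_i(0)$ for every $i$.

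Since the multiplicities are constant on $\cU$,
\begin{equation}\label{same}
(\partial_ZJ)(X,Y)=(\partial_Z\kappa_i)\langle X,Y\rangle\qquad(X,Y\in\cE_i,\ Z\perp v).
\end{equation}
Together with \eqref{dJ} this gives, for a unit vector $Y\in\cE_j$ and $X\perp v$,
\begin{equation}\label{dk}
\tfrac12\partial_X\kappa_j=R(v,Y,Y,X)=-(\partial_YJ)(Y,X).
\end{equation}

\begin{lemma}\label{ode}
Let $X\in\cE_i$, $Y\in\cE_j$, $Z\in\cE_k$ with $i\neq j$, and put $G=(\partial_ZJ)(X,Y)/(\kappa_i-\kappa_j)$ for small $s$. Then
\[
(\nabla_ZJ)(X,Y)=-(\kappa_i-\kappa_j)G',\qquad G''+\kappa_kG=-R(v,Z,X,Y).
\]
In particular $G$ extends to an analytic function on $\mathbb R$.
\end{lemma}

\begin{proof}
Let $f''+\kappa_kf=0$. Then $fZ$ is a normal Jacobi field, so it comes from a family of unit speed geodesics with parameter $\varepsilon$. Extend $X$ to a section of $\cE_i$ over this family which is parallel in $s$. Differentiating $JX=\kappa_iX$ at $\varepsilon=0$ gives
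\[
\langle\nabla_\varepsilon X,Y\rangle=fH+f'G,\qquad H=\frac{(\nabla_ZJ)(X,Y)}{\kappa_i-\kappa_j}.
\]
Since $\nabla_sX=0$, the $s$-derivative of the left side is $fR(v,Z,X,Y)$. Thus
\[
f'(H+G')+f\big(H'-\kappa_kG-R(v,Z,X,Y)\big)=0 .
\]
At any given $s$ the values of $f$ and $f'$ are arbitrary, so both brackets vanish. The last assertion holds because the equation for $G$ is linear with coefficients analytic on $\mathbb R$.
\end{proof}

\subsection{Non-constant eigenvalues}
The following lemma is the central step.

\begin{lemma}\label{triple}
Let $v\in\cU$, and let $X_1,X_2,X_3\in v^\perp$ be orthonormal eigenvectors of $J_v$. If one of them lies in some $\cE_i$ with $i\in I$, then $R(v,X_1,X_2,X_3)=0$.
\end{lemma}

\begin{proof}
By continuity we may assume that $v$ is recurrent. Let $\lambda_a(s)$ be the eigenvalue of $X_a$. For each cyclic permutation $(a,b,c)$ of $(1,2,3)$ put $r_a=R(v,X_a,X_b,X_c)$. We suppose that the $r_a$ do not all vanish at $s=0$, and show that all three $\lambda_a$ are constant. This contradicts the definition of $I$.

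The first Bianchi identity and $\mathfrak ST_v=0$ give
\begin{equation}\label{r1}
\sum_ar_a=0,\qquad\sum_a(8\lambda_ar_a'+9\lambda_a'r_a)=0 .
\end{equation}
By \eqref{dJ}, $(\partial_{X_a}J)(X_b,X_c)=r_b-r_c$. If $\lambda_b=\lambda_c$, then $r_b=r_c$ by \eqref{same}. In particular the $\lambda_a$ are not all equal. If $\lambda_b\neq\lambda_c$, Lemma \ref{ode} provides an analytic function $G_a$ on $\mathbb R$ with
\begin{equation}\label{r2}
(\lambda_b-\lambda_c)G_a=r_b-r_c,\qquad G_a''+\lambda_aG_a=-r_a .
\end{equation}
If $\lambda_a$ differs from both $\lambda_b$ and $\lambda_c$, then \eqref{bianchi} and Lemma \ref{ode} give
\begin{equation}\label{r3}
r_a'=(\lambda_c-\lambda_a)G_b'+(\lambda_b-\lambda_a)G_c' .
\end{equation}

\emph{Case 1: $\lambda_2=\lambda_3\neq\lambda_1$, after a cyclic relabelling.}
Put $u=\lambda_2-\lambda_1$ and $r=r_2=r_3$. Then $r(0)\neq0$, $r_1=-2r$ and $G_2=G_3=3r/u$. Equation \eqref{r3} with $a=1$ becomes $4ur'=3u'r$, and \eqref{r1} becomes $8ur'+9u'r=0$. So $u$ and $r$ are constant. Then $G_2$ is a non-zero constant, and \eqref{r2} shows that $\lambda_2$ is constant. Hence so is $\lambda_1$.

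\emph{Case 2: the $\lambda_a$ are distinct.}
We compute in the field of meromorphic functions on $\mathbb R$.

\textsc{Step 1}: By \eqref{r2}, $\sum_a(\lambda_b-\lambda_c)G_a=0$. So if two of the $G_a$ coincide, all three equal one function $G$. The two equations in \eqref{r2} then give
\[
(\lambda_b-\lambda_c)G=r_b-r_c=-(\lambda_b-\lambda_c)G .
\]
This makes all $r_a$ equal, hence zero, which we excluded. So the $G_a$ are distinct, and the relation $\sum_a(\lambda_b-\lambda_c)G_a=0$ shows that
\[
\lambda_a=\nu G_a+\lambda_0,\qquad\nu\neq0,
\]
with $\nu$ and $\lambda_0$ independent of $a$.

Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of the $G_a$. As the $G_a$ are distinct, $\sigma_2$ and $\sigma_3$ are not both zero. Put $H_a=G_bG_c=G_a^2-\sigma_1G_a+\sigma_2$. From \eqref{r2} and $\sum_ar_a=0$ we obtain
\begin{equation}\label{r4}
r_a=\nu\big(\tfrac13\sigma_2-H_a\big),\qquad
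G_a''=-(\lambda_0+\nu\sigma_1)G_a+\tfrac23\nu\sigma_2 .
\end{equation}

\textsc{Step 2}: The triples $(1)$, $(G_a)$, $(G_a^2)$, indexed by $a$, are linearly independent, and so are $(1)$, $(G_a)$, $(H_a)$. Write
\[
G_a'=pG_a^2+qG_a+h
\]
with $p,q,h$ independent of $a$. Let $\equiv$ denote equality up to terms independent of $a$. Using $G_aH_a=\sigma_3$ and $G_a(G_b+G_c)=\sigma_2-H_a$, one finds
\begin{align*}
H_a'&\equiv(p\sigma_1+2q)H_a-hG_a,\\
G_a(G_b+G_c)'&\equiv-(p\sigma_1+q)H_a+(2h-p\sigma_2)G_a .
\end{align*}
Equation \eqref{r3} gives $-(\nu H_a)'\equiv\nu\big(H_a'-G_a(G_b+G_c)'\big)$. Comparing the coefficients of $G_a$ and $H_a$ yields
\begin{equation}\label{r5}
h=\tfrac14p\sigma_2,\qquad\nu'=-(3p\sigma_1+5q)\nu .
\end{equation}
It follows that
\begin{equation}\label{r6}
\begin{aligned}
\sigma_1'&=p\big(\sigma_1^2-\tfrac54\sigma_2\big)+q\sigma_1,\\
\sigma_2'&=p\big(\tfrac32\sigma_1\sigma_2-3\sigma_3\big)+2q\sigma_2,\\
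\sigma_3'&=p\big(\sigma_1\sigma_3+\tfrac14\sigma_2^2\big)+3q\sigma_3 .
\end{aligned}
\end{equation}
Now differentiate the expression for $G_a'$, substitute $G_a^3=\sigma_1G_a^2-\sigma_2G_a+\sigma_3$, and compare with \eqref{r4}. The coefficient of $G_a^2$ gives the first equation below. The constant term gives $h'+qh+2p^2\sigma_3=\frac23\nu\sigma_2$, which then turns into the second:
\begin{equation}\label{r7}
p'=-(2p\sigma_1+3q)p,\qquad3p^2(10\sigma_3-\sigma_1\sigma_2)=16\nu\sigma_2 .
\end{equation}

\textsc{Step 3}: We claim that $p=0$. Suppose not. Then $\sigma_2\neq0$, since otherwise \eqref{r7} would give $\sigma_3=0$ as well. Put
\[
\zeta=\frac{10\sigma_3}{\sigma_2}-\sigma_1=\frac{16\nu}{3p^2}.
\]
The second expression, with \eqref{r5} and \eqref{r7}, gives $\zeta'=(p\sigma_1+q)\zeta$. The first, with \eqref{r6}, gives
\[
\zeta'-(p\sigma_1+q)\zeta=\frac{15p}{4\sigma_2^2}\big(\sigma_2^3-4\sigma_1\sigma_2\sigma_3+8\sigma_3^2\big)
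=-\frac{15p}{4\sigma_2^2}\prod_a(\sigma_2-2H_a).
\]
So one factor of the product vanishes, say $\sigma_2=2G_1G_2$. With $f_1=G_1-G_3$ and $f_2=G_2-G_3$ this means
\[
f_1f_2=G_3^2 .
\]
By \eqref{r4}, the analytic functions $f_1$ and $f_2$ both solve $f''=-(\lambda_0+\nu\sigma_1)f$. Their Wronskian $f_1'f_2-f_1f_2'=pf_1f_2(G_1-G_2)$ is therefore a non-zero constant. So every zero of $f_1f_2$ is simple. Being the square of an analytic function, $f_1f_2$ then has no zeros. Consequently
\[
\frac{f_1}{f_2}=\frac{\lambda_1-\lambda_3}{\lambda_2-\lambda_3}
\]
is strictly monotone on $\mathbb R$. This contradicts the recurrence of $v$.

\textsc{Step 4}: As $p=0$, equations \eqref{r5} and \eqref{r7} give $h=0$ and $\sigma_2=0$. Hence $\sigma_3\neq0$. We now have $G_a'=qG_a$, $\nu'=-5q\nu$ and $r_a=-\nu H_a$. So $r_a'=-3qr_a$ and $(\nu G_a)'=-4q\nu G_a$. Equation \eqref{r1} becomes $180\,q\nu^2\sigma_3=0$, whence $q=0$. Thus $\nu$ and the $G_a$ are constant, and \eqref{r4} gives $\lambda_0=-\nu\sigma_1$. So all $\lambda_a$ are constant.
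\end{proof}

\begin{lemma}\label{pair}
If $i\in I$, $j\notin I$ and $X\in\cE_i$, then $\partial_X\kappa_j=0$ on $\cU$.
\end{lemma}

\begin{proof}
Again we may assume that $v$ is recurrent. Let $Y\in\cE_j$ be a unit vector, and put $u=\kappa_j-\kappa_i$ and $G=(\partial_YJ)(Y,X)/u$. By \eqref{dk}, $\partial_X\kappa_j=-2uG$. Lemma \ref{ode} gives $G''+\kappa_jG=uG$, that is,
\[
G''+\kappa_iG=0 .
\]

For any solution $f$ of this equation, the variation of $\kappa_j$ along the Jacobi field $fX$ is $f\,(\nabla_XJ)(Y,Y)+f'\,\partial_X\kappa_j$. It is independent of $s$ near $0$, because $\kappa_j'=0$ on $\cU$. Differentiating and comparing the coefficients of $f$ and $f'$, we see that $\partial_X\kappa_j$ solves the same equation.

Hence the Wronskian of $uG$ and $G$, which is $u'G^2$, is constant on $\mathbb R$. We have $u'(0)\neq0$ because $i\in I$ and $j\notin I$. If $G(0)\neq0$, then $u$ is strictly monotone on $\mathbb R$, contrary to recurrence.
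\end{proof}

\subsection{Proof of Theorem \ref{t5}}
The rest of the argument takes place in one tangent space. Fix $v\in\cU$, with base point $x$, and unit vectors $X_i\in\cE_i$ for $i\in I$. For $i\in I$ and arbitrary $j$ put
\[
b_{ji}=\frac{\partial_{X_i}\kappa_j}{2(\kappa_j-\kappa_i)}\quad(j\neq i),\qquad b_{ii}=0 .
\]
By Lemma \ref{pair}, $b_{ji}=0$ for $j\notin I$. By \eqref{stein}, both $\sum_jm_j\partial_{X_i}\kappa_j$ and $\sum_jm_j\kappa_j\partial_{X_i}\kappa_j$ vanish. Therefore
\begin{equation}\label{bal}
\sum_{j\in I}m_j(\kappa_j-\kappa_i)^2\,b_{ji}=0\qquad(i\in I).
\end{equation}

\textsc{Step 1}: Regard vectors as one-forms and $R(X,Y)$ as the two-form $R(X,Y,\cdot,\cdot)$. Let $i\in I$ and $X\in\cE_i$. By Lemma \ref{triple}, $R(v,X,Y,Z)=0$ for $Y,Z$ orthogonal to $v$ and $X$. Also $R(v,X,v,Z)=0$ for $Z\perp X$. Hence
\begin{equation}\label{wedge}
X\wedge R(v,X)=0 .
\end{equation}
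This holds at every point of $\cU$.

We differentiate \eqref{wedge} on the unit sphere of $T_xM_0$, in the direction of a unit vector $Y\in\cE_j$ orthogonal to $X_i$. Extend $X_i$ to the section $X=\pi_iX_i$ of $\cE_i$. Then $\partial_YX$ is orthogonal to $\cE_i$, and $\langle\partial_YX,v\rangle=-\langle X_i,Y\rangle=0$. For $Z\in\cE_k$ with $k\neq i$,
\[
\langle\partial_YX,Z\rangle=\frac{(\partial_YJ)(X_i,Z)}{\kappa_i-\kappa_k}.
\]
If $Z\perp Y$, this vanishes by \eqref{dJ} and Lemma \ref{triple}. If $Z=Y$, it equals $b_{ji}$ by \eqref{dk}. So $\partial_YX=b_{ji}Y$, and we obtain
\begin{equation}\label{wedge2}
X_i\wedge R(Y,X_i)+b_{ji}\big(Y\wedge R(v,X_i)+X_i\wedge R(v,Y)\big)=0 .
\end{equation}

Let $i,j,k\in I$ be distinct. Take $Y=X_j$, evaluate \eqref{wedge2} on $(X_i,X_j,X_k)$ and use \eqref{dk}:
\[
R(X_i,X_j,X_j,X_k)=b_{ji}\big((\kappa_j-\kappa_k)b_{jk}-(\kappa_i-\kappa_k)b_{ik}\big).
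\]
The left side is symmetric in $i$ and $k$. Antisymmetrizing and dividing by $\kappa_i-\kappa_k$ gives
\begin{equation}\label{eis}
b_{ji}b_{jk}=b_{ji}b_{ik}+b_{jk}b_{ki}.
\end{equation}
Relations of this form go back to Eisenhart's work on separable coordinates \cite{Ei}.

\textsc{Step 2}: We show that there is $i\in I$ with $b_{ji}=0$ for all $j$. Put
\[
I_i=\{i\}\cup\{j\in I:b_{ji}\neq0\}.
\]
For distinct $i,j,k$, \eqref{eis} shows that $b_{ji}\neq0$ and $b_{ik}\neq0$ imply $b_{jk}\neq0$. So $i\in I_k$ implies $I_i\subset I_k$. Choose $k$ for which $I_k$ has the fewest elements. We claim that $I_k=\{k\}$.

Otherwise choose $i\in I_k\setminus\{k\}$ with $|b_{ik}|$ minimal. Then $I_i=I_k$, so $b_{ki}\neq0$. For $j\in I_i\setminus\{i,k\}$, dividing \eqref{eis} by $b_{ji}b_{jk}$ gives
\[
\frac{b_{ki}}{b_{ji}}=1-\frac{b_{ik}}{b_{jk}}\geq0 .
\]
Thus every non-zero $b_{ji}$ has the sign of $b_{ki}$. This contradicts \eqref{bal} and proves the claim.

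\textsc{Step 3}: Let $X=X_i$ for an index $i$ as in Step 2. By \eqref{wedge} and \eqref{wedge2}, $X\wedge R(Y,X)=0$ for all $Y\in T_xM_0$. That is,
\begin{equation}\label{static}
R(X,Y,Z,Z')=0\qquad\text{whenever }Z,Z'\perp X .
\end{equation}
For a unit vector $Y\perp X$ write $J_{X+tY}=J_X+tS+t^2J_Y$. By \eqref{stein}, $\tr J_Y^2=\tr J_X^2$ and $\tr J_{X+tY}^2=(1+t^2)^2\tr J_X^2$. The coefficient of $t^2$ gives
\begin{equation}\label{norm}
\tr(J_X-J_Y)^2=\tr S^2 .
\end{equation}

By \eqref{dJ} and \eqref{static}, $S$ vanishes on $X^\perp\times X^\perp$ and $SX=-J_XY$. So $\tr S^2=2|J_XY|^2$. Let $\kappa=\langle J_XY,Y\rangle$. By \eqref{static}, $(J_X-J_Y)X=-\kappa X$, and clearly $(J_X-J_Y)Y=J_XY$. In an orthonormal basis beginning with $X,Y$, the first two rows and columns of $J_X-J_Y$ therefore contribute
\[
\kappa^2+\big(2|J_XY|^2-\kappa^2\big)=\tr S^2
\]
to the left side of \eqref{norm}. So all other entries vanish.

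In terms of sectional curvature, $\sec(X,Z)=\sec(Y,Z)$ for all orthonormal $Y,Z\perp X$. Interchanging $Y$ and $Z$ gives $\sec(X,Z)=\sec(X,Y)$. Applied to an eigenbasis of $J_X$, this shows that $J_X$ is a scalar on $X^\perp$. All planes in $X^\perp$ then have this scalar as their curvature. Together with \eqref{static}, it follows that $M_0$ has constant sectional curvature at $x$.

So $J_v$ has a single eigenvalue on $v^\perp$, and the same holds throughout $\cU$. By \eqref{stein} this eigenvalue is constant, which contradicts $I\neq\emptyset$. This proves Theorem \ref{t5}, and with it Theorem \ref{t4}. \qed

\subsection{Examples}

\begin{example}[Ricci-flat manifolds]\label{ex1}
For $d\geq4$ let $M$ be the product of a Ricci-flat K3 surface and a flat torus of dimension $d-4$, and let $D$ be its spin Dirac operator. Theorem \ref{t3} gives $\sL_1^\bullet(D)=\sL_3^\bullet(D)=0$. A Ricci-flat locally symmetric space is flat, so $M$ is not locally symmetric. By Theorem \ref{t4}, $\sL_5^m(D)\neq0$ for some $m\leq10$. For $d\leq3$ a parallel Ricci tensor already implies $\nabla R=0$, so the index $5$ can be dropped from (b).
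\end{example}

\begin{example}[Surfaces]\label{ex2}
Let $D$ be the spin Dirac operator on the product of any closed oriented surface $\Sigma$ and a flat torus of dimension $d-2$. Take $e_1,e_2$ tangent to $\Sigma$. By \eqref{transport}, each $u_j$ depends only on the $\Sigma$-component of $v$ and takes values in the real span of $1$ and $\gamma_1\gamma_2$. So $w_j(0)$ is a real combination of $\gamma_1$ and $\gamma_2$, and is skew-hermitian. It is also hermitian, because $De^{-tD^2}$ is self-adjoint. Hence $\sL_k(D)=0$ for every odd $k$, whatever the metric on $\Sigma$.
\end{example}

\begin{example}[The scalar Laplacian]\label{ex3}
On a Berger three-sphere every tangent vector is reversed by some isometry fixing its base point. So the scalar heat kernel is even in $v$, and the polynomials $U_k$ of the scalar Laplacian vanish for all odd $k$. Unless it is round, such a sphere is not locally symmetric. Theorem \ref{t4} thus has no direct analogue for Laplace type operators.
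\end{example}

\begin{example}[Constant potentials]
On a flat torus let $D=\gamma_a\partial_a+c$ with $c\in\mathbb R$. Then
\[
\nabla_a=\partial_a-c\gamma_a,\quad\Psi=(1-d)c,\quad V=(1-d)c^2,\quad\delta\Omega(e_a)=4(1-d)c^3\gamma_a .
\]
The numerator in \eqref{L3} is $-\frac13(d-1)(d-3)c^3$. This agrees with the coefficient of $\mu^{d-4}$ in the shifted Weyl density $(\mu-c)^{d-1}/\big((4\pi)^{d/2}\Gamma(\frac d2)\big)$.
\end{example}

\end{document}
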